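\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\class}{\mathsf}
\newcommand{\logic}{\mathcal}
\newcommand{\alg}{\mathbf}
\newcommand{\assign}{:=}
\newcommand{\set}[2]{\{ #1 \mid #2 \}}
\newcommand{\dmneg}{{-}}
\newcommand{\dual}{\partial}
\newcommand{\True}{\mathsf{t}}
\newcommand{\False}{\mathsf{f}}
\newcommand{\BD}{\logic{BD}}
\newcommand{\ECQ}{\logic{ECQ}}
\newcommand{\ETL}{\logic{ETL}}
\newcommand{\LP}{\logic{LP}}
\newcommand{\BDmatrix}{\mathbb{BD}_{\mathbf{4}}}
\newcommand{\muplus}{\boldsymbol{\mu}_{+}}
\newcommand{\up}{{\uparrow}}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Anti}{Anti}
\DeclareMathOperator{\Gr}{Gr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
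\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Explosive super-Belnap logics and the graph of a formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of P\v{r}enosil's theorem that the lattice of finitary explosive extensions of Belnap--Dunn logic is dually isomorphic to the lattice of upsets in the homomorphism order on finite non-empty graphs. The graph of a formula has the clauses of its disjunctive normal form as vertices, two clauses being adjacent unless they clash. One formula entails a substitution instance of another exactly when there is a homomorphism between their graphs, and the theorem follows by passing to downsets. The lemma behind this equivalence also gives the versions of the theorem for Exactly True Logic and for the logic of \emph{ex contradictione quodlibet}. No duality theory and no description of reduced models is needed.
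\end{abstract}

\maketitle

\section{Introduction}

  The four-valued logic $\BD$ of Dunn~\cite{dunn76} and Belnap~\cite{belnap77} does not allow one to infer an arbitrary conclusion from a contradiction. One may strengthen it by declaring that certain sets of formulas do entail everything. The resulting logics are called its \emph{explosive} (or \emph{antiaxiomatic}) extensions. The simplest example is the logic $\ECQ$, where this is declared of $p \wedge \dmneg p$.

  The systematic study of the extensions of $\BD$, or \emph{super-Belnap logics}, began with Rivieccio~\cite{rivieccio12}. He found an infinite chain of them above the Exactly True Logic $\ETL$ of Pietz \& Rivieccio~\cite{pietz+rivieccio13}. P\v{r}enosil~\cite[Theorems~10.4--10.6]{prenosil21} then classified the finitary explosive extensions of $\BD$, $\ECQ$, and $\ETL$ (see also the thesis~\cite{prenosil18} and the survey~\cite{albuquerque+prenosil+rivieccio17}). Those of $\BD$ correspond to the upward closed classes of non-empty finite graphs in the homomorphism order. Those of $\ECQ$ and $\ETL$ correspond to all such classes but one. The purpose of this paper is to give a simpler proof of these three theorems.

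  The proof in~\cite{prenosil21}, which is the only one known to us, finds the graphs among the \emph{models} of $\BD$. It extends the duality of Cornish \& Fowler~\cite{cornish+fowler77} to matrices, computes Leibniz reducts on the dual side, and classifies the finite reduced models. This classification is combined with a formula for the logic of a product of matrices to obtain a completeness theorem for explosive extensions of $\ETL$. An auxiliary family of matrices serves to determine which rules hold in which models. Finally, the result is transferred from $\ETL$ to $\ECQ$, and from there to $\BD$.

  We instead find the graphs among the \emph{formulas}, which makes these steps unnecessary. After some preliminaries (Section~\ref{sec: preliminaries}), we observe that a finitary explosive extension amounts to a non-empty downset of formulas under the preorder ``$\varphi$ entails a substitution instance of $\psi$'' (Section~\ref{sec: explosive}). We then show that this preorder is equivalent to the homomorphism preorder on graphs (Section~\ref{sec: graph of a formula}). The equivalence rests on one short lemma about join prime elements of a De~Morgan algebra, applied to the algebra of formulas modulo interderivability. The theorem for $\BD$ is an immediate consequence (Section~\ref{sec: hom order}).

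  A second application of the same lemma yields the theorems for $\ECQ$ and $\ETL$, with the same maps as in~\cite{prenosil21}, and indeed for every finitary logic between these two (Section~\ref{sec: etl}). We end by deducing the existence of a continuum of finitary super-Belnap logics and of a non-finitary one, together with the algebraic forms of these results (Section~\ref{sec: consequences}). The other topics of~\cite{prenosil21}, such as the splitting of the lattice of all super-Belnap logics into intervals and the description of all finitary extensions of $\ETL$, are not treated here.

  Several ingredients are borrowed. The formulas $\varphi_{G}$ and the matrices $\muplus(G)$ are P\v{r}enosil's. So is the idea of reading a graph homomorphism off a valuation, which he uses for these particular formulas in~\cite[Lemma~10.3]{prenosil21}. The graph of a formula is the complement of the conflict graph of a set of clauses, as studied in satisfiability theory~\cite{kullmann11}. Its adjacency relation is the compatibility relation familiar from the semantics of negation~\cite{dunn93}. Our Proposition~\ref{prop: formulas and graphs} is similar in spirit to the theorem of Chandra \& Merlin~\cite{chandra+merlin77} which characterizes containment of conjunctive queries by homomorphisms. What we add is this proposition, the lemma behind it, and the resulting route to the classification. No result of~\cite{prenosil21} is assumed in our proofs.

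\section{Preliminaries}
\label{sec: preliminaries}

  Formulas are built from a countably infinite set of atoms by means of $\wedge$, $\vee$, the negation $\dmneg$, and the constants $\True$ and $\False$. A \emph{logic} $\logic{L}$ is a relation $\Gamma \vdash_{\logic{L}} \varphi$ between sets of formulas and formulas which is reflexive, monotone, closed under cut, and closed under substitutions. It is \emph{finitary} if each consequence of $\Gamma$ is a consequence of a finite subset of $\Gamma$. Logics are ordered by inclusion, and $\logic{B} + \rho$ denotes the least extension of $\logic{B}$ which contains the set of rules $\rho$.

  A \emph{matrix} is an algebra with a set of designated elements, and a \emph{valuation} is a homomorphism from the algebra of formulas into this algebra. A rule $\Gamma \vdash \varphi$ holds in a matrix if each valuation which designates all of $\Gamma$ designates $\varphi$. We write $\Mod \logic{L}$ for the class of \emph{models} of $\logic{L}$, the matrices in which all rules of $\logic{L}$ hold. A formula is \emph{satisfiable} in a matrix if some valuation designates it.

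  A \emph{De~Morgan algebra} is a bounded distributive lattice with an order-inverting involution $\dmneg$. Note that $a \leq \dmneg b$ is equivalent to $b \leq \dmneg a$. The matrix $\BDmatrix$ consists of the De~Morgan algebra with bounds $\False$, $\True$ and two incomparable fixpoints of negation $\mathsf{n}$, $\mathsf{b}$, with the prime filter $\{ \True, \mathsf{b} \}$ designated. The logic $\BD$ consists of the rules which hold in $\BDmatrix$. We use the following classical description of it.\footnote{See Font~\cite{font97}, who works without constants. The argument is the same with them. The logic of a finite matrix is finitary, and the right-to-left implication holds because $\{ \True, \mathsf{b} \}$ is a filter. If $a \nleq a'$ in a De~Morgan algebra, take a prime filter $U$ which contains $a$ but not $a'$. Recording whether $x \in U$ and whether $\dmneg x \in U$ defines a homomorphism into the algebra of $\BDmatrix$ which designates $a$ but not $a'$.}

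\begin{fact} \label{fact: bd}
  $\BD$ is finitary. For finite $\Gamma$, we have $\Gamma \vdash_{\BD} \varphi$ if and only if $\bigwedge \Gamma \leq \varphi$ holds in all De~Morgan algebras.
\end{fact}

  Formulas modulo interderivability in $\BD$ thus form a De~Morgan algebra $\alg{F}$, ordered by $\vdash_{\BD}$. We use formulas as names for their equivalence classes. The valuations on $\alg{F}$ are precisely the maps induced by substitutions.

  A \emph{literal} is an atom or a negated atom. A \emph{clause} is a finite set of literals, which we identify with its conjunction. By distributivity and the De~Morgan laws, each formula is equal in $\alg{F}$ to $\bigvee T$ for some finite set of clauses $T$, called a \emph{normal form} of the formula. (Here $\bigwedge \emptyset = \True$ and $\bigvee \emptyset = \False$.) Two clauses, not necessarily distinct, \emph{clash} if for some atom $p$ one contains $p$ and the other contains $\dmneg p$. An element $a$ of a De~Morgan algebra is \emph{join prime} if, for each finite set $Y$, the inequality $a \leq \bigvee Y$ implies that $a \leq y$ for some $y \in Y$.

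\begin{fact} \label{fact: clauses}
  The clauses are pairwise distinct join prime elements of $\alg{F}$. Clauses $c$ and $d$ clash if and only if $c \leq \dmneg d$.
\end{fact}

\begin{proof}
  There is a valuation on $\BDmatrix$ which designates the literals in $c$ and no other literals. If $c \leq \bigvee T$ for a finite set of clauses $T$, then this valuation designates some $d \in T$, so $d \subseteq c$. Hence $c \leq \bigvee T$ if and only if $d \subseteq c$ for some $d \in T$. All three claims follow, since each element of $\alg{F}$ is a finite join of clauses and $\dmneg d$ is the join of the literals complementary to those in $d$.
\end{proof}

  A \emph{graph} is a finite, possibly empty, set with a symmetric adjacency relation~$\sim$. Loops are allowed and count as edges. We write $G \to H$ if there is a \emph{homomorphism} from $G$ to $H$, i.e.\ a map which preserves adjacency. Graphs are \emph{equivalent} if $G \to H$ and $H \to G$. The loopless complete graph on $n$ vertices is denoted $K_{n}$, and $\sqcup$ denotes disjoint union. Following~\cite{prenosil21}, a \emph{homomorphic class} is a class $\class{K}$ of non-empty graphs such that $G \in \class{K}$ and $G \to H$ imply $H \in \class{K}$. These classes, including the empty one, form a lattice under inclusion. An example is the class $\up K_{2}$ of all graphs which have an edge.

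\section{Explosive extensions}
\label{sec: explosive}

  Let $\logic{B}$ be a finitary extension of $\BD$. An \emph{explosive rule} is a rule of the form $\Gamma \vdash \False$. (Since $\False$ entails every formula, this agrees with the definition in~\cite{prenosil21}.) An \emph{explosive extension} of $\logic{B}$ is a logic $\logic{B} + \rho$ where $\rho$ is a set of explosive rules. The finitary explosive extensions of $\logic{B}$, ordered by inclusion, form the poset $\Exp \Ext_{\omega} \logic{B}$.

  The \emph{antitheorems} of a logic $\logic{L}$ are the formulas in $\Anti \logic{L} \assign \set{\varphi}{\varphi \vdash_{\logic{L}} \False}$. To see which sets of formulas arise in this way, define
\begin{align*}
  \varphi \preceq_{\logic{B}} \psi \iff \varphi \vdash_{\logic{B}} \sigma(\psi) \text{ for some substitution } \sigma.
\end{align*}
  This is a preorder in which $\False$ lies below every formula. The following routine lemma is a variant of~\cite[Lemma~3.4]{prenosil21}.

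\begin{lemma} \label{lemma: downsets}
  $\Exp \Ext_{\omega} \logic{B}$ is isomorphic to the lattice of non-empty downsets of $\preceq_{\logic{B}}$ via the maps $\logic{L} \mapsto \Anti \logic{L}$ and $D \mapsto \logic{B}_{D} \assign \logic{B} + \set{\delta \vdash \False}{\delta \in D}$.
\end{lemma}

\begin{proof}
  Both maps are isotone. Let $\logic{L} \in \Exp \Ext_{\omega} \logic{B}$. Then $\Anti \logic{L}$ contains $\False$, and it is a downset by substitution and cut. By finitarity, each explosive rule $\Gamma \vdash \False$ of $\logic{L}$ follows from a rule $\bigwedge \Gamma' \vdash \False$ of $\logic{L}$ with $\Gamma' \subseteq \Gamma$ finite. Thus $\logic{L} = \logic{B}_{\Anti \logic{L}}$.

  Now let $D$ be a non-empty downset, and define
\begin{align*}
  \Gamma \Vdash \varphi \iff \Gamma \vdash_{\logic{B}} \varphi \text{ or } \Gamma \vdash_{\logic{B}} \delta \text{ for some } \delta \in D.
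\end{align*}
  This relation is reflexive, monotone, and finitary. It is closed under substitutions because $D$ is. To verify cut, suppose that $\Gamma \Vdash \psi$ for all $\psi \in \Delta$ and $\Delta \Vdash \varphi$. We may assume that no $\logic{B}$-consequence of $\Gamma$ lies in $D$. Then $\Gamma \vdash_{\logic{B}} \psi$ for all $\psi \in \Delta$, so no $\logic{B}$-consequence of $\Delta$ lies in $D$ either. Hence $\Delta \vdash_{\logic{B}} \varphi$ and $\Gamma \vdash_{\logic{B}} \varphi$.

  The relation $\Vdash$ is therefore a finitary logic. It is contained in $\logic{B}_{D}$ and it contains the rules which generate $\logic{B}_{D}$, so it is $\logic{B}_{D}$. Since $D$ is a downset containing $\False$, we have $\varphi \Vdash \False$ if and only if $\varphi \in D$. That is, $\Anti \logic{B}_{D} = D$.
\end{proof}

\section{The graph of a formula}
\label{sec: graph of a formula}

  It remains to understand the preorder $\preceq_{\BD}$. This is where graphs enter.

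\begin{definition}
  We regard each finite subset of a De~Morgan algebra as a graph, with
\begin{align*}
  a \sim b \iff a \nleq \dmneg b.
\end{align*}
  For each formula $\varphi$ we fix a normal form, a disjunction of clauses serving as its own normal form. The \emph{graph of $\varphi$}, denoted $\Gr \varphi$, is this subset of $\alg{F}$.
\end{definition}

  By Fact~\ref{fact: clauses}, two clauses are adjacent in $\Gr \varphi$ if and only if they do not clash. The next lemma carries the whole argument.

\begin{lemma} \label{lemma: key}
  Let $S$ be a finite set of join prime elements of a De~Morgan algebra~$\alg{A}$. Then $S \to \Gr \psi$ if and only if $\bigvee S \leq v(\psi)$ for some valuation $v$ on $\alg{A}$.
\end{lemma}

\begin{proof}
  Suppose that $\bigvee S \leq v(\psi)$. Each $a \in S$ is join prime, so we may choose a clause $h(a) \in \Gr \psi$ with $a \leq v(h(a))$. If $h(a)$ and $h(b)$ clash, say $p \in h(a)$ and $\dmneg p \in h(b)$, then $a \leq v(p)$ and $b \leq \dmneg v(p)$, hence $a \leq \dmneg b$. Thus $h$ is a homomorphism.

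  Conversely, given a homomorphism $h\colon S \to \Gr \psi$, let
\begin{align*}
  v(p) \assign \bigvee \set{a \in S}{p \in h(a)}.
\end{align*}
  Consider $b \in S$. If $p \in h(b)$, then $b \leq v(p)$. If $\dmneg p \in h(b)$, then $h(b)$ clashes with each $h(a)$ which contains $p$, so $a \leq \dmneg b$ for each such $a$. It follows that $v(p) \leq \dmneg b$, i.e.\ $b \leq v(\dmneg p)$. Therefore $b \leq v(h(b)) \leq v(\psi)$.
\end{proof}

\begin{proposition} \label{prop: formulas and graphs}
  $\varphi \preceq_{\BD} \psi$ if and only if $\Gr \varphi \to \Gr \psi$.
\end{proposition}

\begin{proof}
  Apply Lemma~\ref{lemma: key} to $\alg{A} \assign \alg{F}$ and $S \assign \Gr \varphi$.
\end{proof}

  Every graph is the graph of a formula, as the following construction from~\cite{prenosil21} shows. Given a graph $G$, choose distinct atoms $p_{u}$ for $u \in G$ and let
\begin{align*}
  c_{u} & \assign \{ p_{u} \} \cup \set{\dmneg p_{w}}{w \in G \text{ and } w \not\sim u}, & \varphi_{G} & \assign \bigvee_{u \in G} c_{u}.
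\end{align*}
  The explosive rule $\varphi_{G} \vdash \False$ will be denoted $(\alpha_{G})$.

\begin{fact} \label{fact: realization}
  $\Gr \varphi_{G}$ is isomorphic to $G$.
\end{fact}

\begin{proof}
  The clauses $c_{u}$ are distinct, and $c_{u}$ clashes with $c_{w}$ if and only if $u \not\sim w$.
\end{proof}

\section{Explosive extensions of \texorpdfstring{$\BD$}{BD} and the homomorphism order}
\label{sec: hom order}

  We can now prove the main theorem, which is~\cite[Theorem~10.6]{prenosil21}.

\begin{theorem} \label{thm: bd}
  $\Exp \Ext_{\omega} \BD$ is dually isomorphic to the lattice of homomorphic classes via the maps
\begin{align*}
  \logic{L} & \mapsto \class{K}_{\logic{L}} \assign \set{G}{\varphi_{G} \nvdash_{\logic{L}} \False}, &
  \class{K} & \mapsto \BD + \set{(\alpha_{G})}{G \notin \class{K}}.
\end{align*}
\end{theorem}

\begin{proof}
  The map $\Gr$ from formulas under $\preceq_{\BD}$ to graphs under $\to$ preserves and reflects the preorder (Proposition~\ref{prop: formulas and graphs}), and it is surjective up to isomorphism (Fact~\ref{fact: realization}). The non-empty downsets of $\preceq_{\BD}$ thus correspond to the non-empty downsets of graphs, whose complements are exactly the homomorphic classes. Explicitly,
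\begin{align*}
  D & \mapsto \set{G}{\varphi_{G} \notin D} & & \text{and} & \class{K} & \mapsto \set{\delta}{\Gr \delta \notin \class{K}}
\end{align*}
  are mutually inverse dual isomorphisms. Now compose them with the isomorphisms of Lemma~\ref{lemma: downsets}. The rules $(\alpha_{G})$ suffice in the axiomatization because $\delta \vdash \False$ follows from $(\alpha_{G})$ for $G = \Gr \delta$, by Proposition~\ref{prop: formulas and graphs}.
\end{proof}

  For example, $\BD$ corresponds to the class of all non-empty graphs, and the trivial logic to the empty class. The formula $\varphi_{K_{n}}$ is $(p_{1} \wedge \dmneg p_{1}) \vee \dots \vee (p_{n} \wedge \dmneg p_{n})$, so the antitheorems of $\BD + \{ (\alpha_{K_{n}}) \}$ are the formulas whose graph is $n$-colorable.

\section{Explosive extensions of \texorpdfstring{$\ECQ$ and $\ETL$}{ECQ and ETL}}
\label{sec: etl}

  The logic $\ECQ$ extends $\BD$ by the rule $p \wedge \dmneg p \vdash \False$, while $\ETL$ extends $\BD$ by the disjunctive syllogism $p, \dmneg p \vee q \vdash q$. Both are finitary, and $\ECQ \leq \ETL$. For these two logics, the classification in~\cite{prenosil21} is stated in terms of certain matrices $\muplus(G)$, so we first recall their definition.

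  Let $G$ be a non-empty graph. Let $P$ consist of the vertices $u$ of $G$ and a disjoint copy $\dual u$ of each of them, with $\dual \dual u \assign u$. Order $P$ so that the only strict inequalities are $u < \dual w$ for $u \sim w$. Then $\dual$ is an order-inverting involution, so the upsets of $P$ form a De~Morgan algebra under $\cap$, $\cup$, and $\dmneg U \assign P \setminus \dual[U]$. The matrix $\muplus(G)$ is this algebra with only the top element $P$ designated. It is a model of $\BD$ by Fact~\ref{fact: bd}. It is also a model of $\ETL$, since $a = \True$ and $\dmneg a \vee b = \True$ imply $b = \True$.

\begin{lemma} \label{lemma: mu}
  A formula $\psi$ is satisfiable in $\muplus(G)$ if and only if $G \sqcup K_{2} \to \Gr \psi$. If $G$ has an edge, this is equivalent to $G \to \Gr \psi$.
\end{lemma}

\begin{proof}
  The principal upsets $\up x$ for $x \in P$ form a set $S$ of join primes whose join is $P$. By Lemma~\ref{lemma: key}, $\psi$ is satisfiable if and only if $S \to \Gr \psi$. It thus suffices to show that $S$ is equivalent to $G \sqcup K_{2}$. We have
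\begin{align*}
  \up x \sim \up y \iff x \notin \dmneg \up y \iff y \leq \dual x.
\end{align*}
  Identifying $\up x$ with $x$, the graph $S$ is therefore $G$ with a new vertex $\dual u$ attached by an edge to each vertex $u$. Clearly $G \sqcup K_{2} \to S$. For the converse, if $u$ has a neighbor in $G$, send $u$ to itself and $\dual u$ to this neighbor. Otherwise, send $u$ and $\dual u$ to the two vertices of $K_{2}$.
\end{proof}

  We can now see that the step from $\BD$ to $\ECQ$ or $\ETL$ changes the preorder on formulas only at the bottom.

\begin{lemma} \label{lemma: etl preorder}
  Let $\ECQ \leq \logic{B} \leq \ETL$. Then $\varphi \preceq_{\logic{B}} \psi$ if and only if $\Gr \varphi$ has no edge or $\Gr \varphi \to \Gr \psi$.
\end{lemma}

\begin{proof}
  If $\Gr \varphi \to \Gr \psi$, then $\varphi \preceq_{\BD} \psi$. If $\Gr \varphi$ has no edge, then $\Gr \varphi \to K_{1}$, so $\varphi \preceq_{\BD} p \wedge \dmneg p$ and $\varphi \vdash_{\logic{B}} \False$. In both cases $\varphi \preceq_{\logic{B}} \psi$.

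  Conversely, suppose that $\varphi \vdash_{\logic{B}} \sigma(\psi)$ and $G \assign \Gr \varphi$ has an edge. By Lemma~\ref{lemma: mu}, some valuation $v$ on $\muplus(G)$ designates $\varphi$. This matrix is a model of $\logic{B}$, so $v \circ \sigma$ designates $\psi$. The same lemma now gives $G \to \Gr \psi$.
\end{proof}

  The cases $\logic{B} = \ETL$ and $\logic{B} = \ECQ$ of the following theorem are~\cite[Theorems~10.4 and~10.5]{prenosil21}.\footnote{There the rules $(\alpha_{G})$ are only used for non-empty graphs without isolated vertices. This gives the same logics: if $G$ has no edge, then $(\alpha_{G})$ holds in $\ECQ$, and otherwise deleting the isolated vertices of $G$ yields an equivalent graph.}

\begin{theorem} \label{thm: etl}
  Let $\logic{B}$ be a finitary logic with $\ECQ \leq \logic{B} \leq \ETL$. Then $\Exp \Ext_{\omega} \logic{B}$ is dually isomorphic to the lattice of homomorphic classes other than $\up K_{2}$ via the maps
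\begin{align*}
  \logic{L} & \mapsto \set{G \neq \emptyset}{\muplus(G) \in \Mod \logic{L}}, &
  \class{K} & \mapsto \logic{B} + \set{(\alpha_{G})}{G \notin \class{K}}.
\end{align*}
\end{theorem}

\begin{proof}
  By Lemma~\ref{lemma: etl preorder}, the non-empty downsets of $\preceq_{\logic{B}}$ are the downsets of $\preceq_{\BD}$ which contain every formula whose graph has no edge. The proof of Theorem~\ref{thm: bd} therefore shows that $\logic{L} \mapsto \class{K}_{\logic{L}}$ is a dual isomorphism from $\Exp \Ext_{\omega} \logic{B}$ onto the lattice of homomorphic classes contained in $\up K_{2}$, and that its inverse is given by the second formula in the statement.

  It remains to compare $\class{K}_{\logic{L}}$ with the class in the statement. By Lemma~\ref{lemma: downsets}, $\muplus(G)$ is a model of $\logic{L}$ if and only if no antitheorem of $\logic{L}$ is satisfiable in it. By Lemma~\ref{lemma: mu}, this says that $G \sqcup K_{2}$ has no homomorphism to a graph outside $\class{K}_{\logic{L}}$. Thus
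\begin{align*}
  \muplus(G) \in \Mod \logic{L} \iff G \sqcup K_{2} \in \class{K}_{\logic{L}}.
\end{align*}
  If $\class{K}_{\logic{L}} = \up K_{2}$, this holds for every non-empty $G$. Otherwise $K_{2} \notin \class{K}_{\logic{L}}$, and it holds if and only if $G \in \class{K}_{\logic{L}}$. Indeed, $G$ and $G \sqcup K_{2}$ are equivalent if $G$ has an edge, while both map to $K_{2}$ and so lie outside $\class{K}_{\logic{L}}$ if it has none.

  The map in the statement is thus obtained from $\logic{L} \mapsto \class{K}_{\logic{L}}$ by replacing the largest value $\up K_{2}$, which is taken at $\logic{B}$, with the class of all non-empty graphs. The latter is the only homomorphic class not contained in $\up K_{2}$. This replacement does not affect the order, and the second map sends the new class to $\logic{B}$, as required.
\end{proof}

  In particular, $\Exp \Ext_{\omega} \ECQ$ and $\Exp \Ext_{\omega} \ETL$ are isomorphic. In~\cite{prenosil21} this is derived from a general transfer principle, Theorem~3.13 of the arXiv version. That principle needs an additional hypothesis: the Logic of Paradox $\LP$ has the same antitheorems as $\BD$ but only finitely many extensions~\cite{pynko00}, so the lattices of explosive extensions of $\LP$ and $\BD$ are not isomorphic. The argument above confirms the instance required for the classification without appealing to the principle.

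\section{Counting and non-finitary extensions}
\label{sec: consequences}

  Finally, we derive the main corollaries drawn in~\cite{prenosil21}. Throughout this section, $\logic{B}$ is one of the logics $\BD$, $\ECQ$, $\ETL$.

  We need an infinite antichain of graphs, whose construction is standard~\cite{hell+nesetril04}. By a theorem of Erd\H{o}s~\cite{erdos59}, for all $k$ and $g$ there is a loopless graph with chromatic number greater than $k$ and no cycle of length at most $g$. Starting with $G_{1} \assign K_{3}$, choose $G_{j}$ so that, for each $i < j$, it has a greater chromatic number than $G_{i}$ and no cycle of length at most $|G_{i}|$. For $i < j$, the first condition excludes $G_{j} \to G_{i}$. The second excludes $G_{i} \to G_{j}$, since the image would be a forest and $G_{i}$ is not $2$-colorable.

\begin{corollary}
  There are continuum many finitary explosive extensions of $\logic{B}$.
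\end{corollary}

\begin{proof}
  Distinct subsets of $\set{G_{i}}{i \geq 1}$ generate distinct homomorphic classes, none of which contains $K_{2}$. On the other hand, there are only countably many graphs up to isomorphism. Now apply Theorems~\ref{thm: bd} and~\ref{thm: etl}.
\end{proof}

  For a non-finitary logic, odd cycles suffice. For $n \geq 1$, let $C_{2n+1}$ be the cycle of length $2n+1$ and let $\psi_{n} \assign \varphi_{C_{2n+1}}$, using disjoint sets of atoms for distinct $n$.

\begin{corollary} \label{cor: non-finitary}
  The extension of $\logic{B}$ by the explosive rule $\set{\psi_{n}}{n \geq 1} \vdash \False$ is not finitary.
\end{corollary}

\begin{proof}
  We have $C_{2m+1} \to C_{2n+1}$ if and only if $n \leq m$. By Lemma~\ref{lemma: mu}, $\psi_{n}$ is thus satisfiable in $\muplus(C_{2m+1})$ if and only if $n \leq m$. This matrix is therefore a model of the logic in question in which the rule $\psi_{1}, \dots, \psi_{m} \vdash \False$ fails.
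\end{proof}

  Recall that an \emph{antivariety} is a class of algebras axiomatized by universally quantified finite disjunctions of negated equations. A \emph{prevariety} is a class closed under isomorphisms, subalgebras, and products. It is a \emph{quasivariety} if it is also closed under ultraproducts.

\begin{corollary}
  There are continuum many antivarieties of De~Morgan algebras, and there is a prevariety of De~Morgan algebras which is not a quasivariety.
\end{corollary}

\begin{proof}
  For each set $I$ of positive integers, consider the De~Morgan algebras which satisfy $\varphi_{G_{i}} \not\approx \True$ for all $i \in I$. By Lemma~\ref{lemma: mu}, this antivariety contains the algebra of $\muplus(G_{j})$ if and only if $j \notin I$. This yields continuum many antivarieties, and there cannot be more in a countable language.

  The De~Morgan algebras which satisfy the infinitary implication ``if $\psi_{n} \approx \True$ for all $n \geq 1$, then $\True \approx \False$'' form a prevariety. By the proof of Corollary~\ref{cor: non-finitary}, it contains the algebra of each $\muplus(C_{2m+1})$. It does not contain any non-principal ultraproduct of these algebras, since such an ultraproduct is non-trivial and admits a valuation which sends every $\psi_{n}$ to $\True$.
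\end{proof}

\end{document}
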